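\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dive}{div}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Slowly varying solutions to the Navier-Stokes equations]
{Slowly varying solutions to the Navier-Stokes equations, by a weighted energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chemin and Gallagher proved that initial data which vary slowly enough in one direction generate
global smooth solutions of the three dimensional, incompressible Navier-Stokes equations, however
large their amplitude. We give a short proof of this theorem, which involves neither an approximate
solution nor the two dimensional equations. It rests on an energy estimate for the vertical
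derivative of the velocity, in which each horizontal plane is weighted by the exponential of its own
kinetic energy. The proof applies to profiles in~$H^1$, with no assumption on their low frequencies.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to derive the theorem of J.-Y. Chemin and I. Gallagher~\cite{cg} on
slowly varying data from energy estimates on the solution itself. We consider in~$\R^3$ the system
$$
(NS)\quad\left\{
\begin{array}{c}
\partial_t u+u\cdot\nabla u-\Delta u=-\nabla p\\
\dive u=0\\
u_{|t=0}=u_0,
\end{array}
\right.
$$
where $u=(u^h,u^3)$, $x=(x_h,x_3)$, and the pressure is
\begin{equation}\label{pressure}
p=\sum_{1\leq j,k\leq 3}(-\Delta)^{-1}\partial_j\partial_k(u^ju^k).
\end{equation}
The system is invariant under the scaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$. The only result
about~$(NS)$ that we shall use is the local theory, which goes back to J. Leray~\cite{leray} (see
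also~\cite[Chapters~6 and~7]{rrs}).

\begin{theo}[\cite{leray}]\label{local}
A divergence free vector field $u_0\in H^1(\R^3)$ generates a unique maximal solution
$u\in C([0,T^*);H^1)\cap L^2_{loc}([0,T^*);H^2)$ of~$(NS)$. For every~$m$, it is a smooth function
of~$t\in(0,T^*)$ with values in~$H^m$, up to $t=0$ if $u_0$ belongs to all the spaces~$H^m$. It satisfies
\begin{equation}\label{energy}
\|u(t)\|_{L^2}^2+2\int_0^t\|\nabla u(t')\|_{L^2}^2\,dt'=\|u_0\|_{L^2}^2,
\end{equation}
and if $T^*$ is finite, then $\|\nabla u(t)\|_{L^2}$ is unbounded on~$[0,T^*)$.
\end{theo}

It is known that $T^*=\infty$ when $u_0$ is small in a scaling invariant space such
as~$\dot H^{\frac12}$ (H.~Fujita and T. Kato~\cite{fk}) or~$BMO^{-1}$ (H. Koch and
D. Tataru~\cite{kt}). The data in the next statement can be arbitrarily large in those spaces,
see~\cite[Proposition~1.1]{cg}.

\begin{theo}[\cite{cg}]\label{slow}
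Let $v_0=(v_0^h,0)$ and $w_0$ be divergence free vector fields on~$\R^3$, whose derivatives of all
orders $\geq0$ are in~$L^2(\R^3)$. Assume that those of~$v_0$ are also
in~$L^2(\R_{x_3};\dot H^{-1}(\R^2))$. Then for all small enough $\e>0$, the system~$(NS)$ has a
unique, global smooth solution with data
$$
u_0^\e(x)=(v_0^h+\e w_0^h,\,w_0^3)(x_h,\e x_3).
$$
\end{theo}

The proof in~\cite{cg} builds an approximate solution from the two dimensional equations, with~$x_3$
as a parameter, and from a linear system which carries~$w_0$. Both are estimated in anisotropic
Sobolev spaces, and the remainder is shown to stay small in~$\dot H^{\frac12}$. For~$w_0=0$,
J.-Y.~Chemin and P. Zhang~\cite{cz} simplified the argument and weakened its hypotheses. They keep the
vertical viscosity in the approximate system, and prove decay for that system by Wiegner's method.
Y. Liu and P. Zhang~\cite{lz} then obtained Theorem~\ref{slow} from a smallness condition
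on~$\|\,|D_h|^{-\frac12}\partial_3u_0\|_{L^2}$, and Y. Liu, M. Paicu and P. Zhang~\cite{lpz} proved a
result of that type without vertical viscosity. These two works use anisotropic Littlewood-Paley
theory. All four proofs solve an auxiliary system of two dimensional type, and then compare~$u$ with
its solution.

We shall not need any auxiliary system. Theorem~\ref{slow} will be a consequence of the following
statement, whose proof uses three energy estimates besides~\eqref{energy}, and only elementary
Sobolev inequalities.

\begin{theo}\label{main}
There is a constant~$C_0$ such that any divergence free $u_0\in H^1(\R^3)$ with
\begin{equation}\label{small}
\|\partial_3u_0\|_{\dot H^{-\frac12}}\leq
\exp\Bigl(-C_0\exp\bigl(\|u_0\|_{L^2}\|\partial_3u_0\|_{L^2}\bigr)\Bigr)
\end{equation}
generates a unique, global solution of~$(NS)$. Moreover $u\in L^\infty(\R^+;H^1)$ and
$\nabla u\in L^2(\R^+;H^1)$.
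\end{theo}

\noindent{\bf Remarks}
\begin{itemize}
\item The idea is the following. If the horizontal planes evolved independently, by the two
dimensional equations, then
$$
\exp\Bigl(\frac12\|u(t,\cdot,x_3)\|^2_{L^2(\R^2)}\Bigr)\,\|\partial_3u(t,\cdot,x_3)\|^2_{L^2(\R^2)}
$$
would be nonincreasing in time for each~$x_3$. We integrate this quantity in~$x_3$, for the true
solution. The exchanges between planes then only produce terms which are small with~$\partial_3u$.

\item Several ingredients come from earlier work. Energy estimates plane by plane, and the
norm~$L^2(\R^+;L^\infty_{x_3}L^2_{x_h})$ of the gradient, are central in~\cite{cg} and~\cite{cz}.
The idea of a scaling invariant smallness condition on~$\partial_3u_0$ is taken from~\cite{lz}. The
exponential of~$\|u_0\|_{L^2}\|\partial_3u_0\|_{L^2}$ appears in~\cite[Corollary~1.1 and
Remark~3.1]{lpz}, through estimates on the two dimensional system with a parameter. Exponential
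weights are a usual way of writing Gronwall's lemma. What is new, to our knowledge, is to use the
above weight, which depends on~$x_3$ and on the unknown, directly on~$(NS)$.

\item Unlike~\cite{cg}, the proof does not give an asymptotic description of the solution
as~$\e\to0$. Nor does it cover the ill prepared data of~\cite{cgp}, for which the right-hand side
of~\eqref{small} degenerates.

\item Theorem~\ref{slow} follows from Theorem~\ref{main} and from the next proposition, applied to
$U^\e=(v_0^h+\e w_0^h,w_0^3)$; note that $\dive u_0^\e=(\dive v_0+\e\dive w_0)(x_h,\e x_3)=0$.
Global existence thus holds as soon as $v_0$ and~$w_0$ are in~$H^1$, without the~$\dot H^{-1}$ assumption.
\end{itemize}

\begin{prop}\label{check}
Assume that $U^\e$ converges to~$U$ in~$H^1(\R^3)$ as $\e\to0$. Then
$u_0^\e(x)=U^\e(x_h,\e x_3)$ satisfies~\eqref{small} for $\e$ small enough.
\end{prop}

\begin{proof}
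The product $\|u_0^\e\|_{L^2}\|\partial_3u_0^\e\|_{L^2}=\|U^\e\|_{L^2}\|\partial_3U^\e\|_{L^2}$ stays
bounded. A change of variables gives
$$
\|\partial_3u_0^\e\|^2_{\dot H^{-\frac12}}=\int_{\R^3}m_\e|\wh{U^\e}|^2\,d\xi
\quad\hbox{with}\quad
m_\e(\xi)=\frac{\e\xi_3^2}{(|\xi_h|^2+\e^2\xi_3^2)^{\frac12}}\leq|\xi_3|.
$$
This is at most $2\int m_\e|\wh U|^2d\xi+2\|U^\e-U\|_{H^1}^2$. As $m_\e(\xi)\to0$
whenever~$\xi_h\neq0$, it tends to zero by dominated convergence.
\end{proof}

Under the hypotheses of Theorem~\ref{slow}, the threshold for~$\e$ depends only on norms of~$v_0$
and~$w_0$. Indeed $m_\e\leq\min(|\xi_3|,\e\xi_3^2/|\xi_h|)$ and
$|\xi_3\wh{w_0^3}|\leq|\xi_h||\wh{w_0^h}|$, so that for $\e\leq1$ the integral above is at most
$C\e\bigl(\|\,|D_h|^{-\frac12}\partial_3v_0\|_{L^2}^2+\|w_0\|_{H^1}^2\bigr)$.

\medskip
{\bf Structure of the paper:} Section~\ref{secproof} reduces Theorem~\ref{main} to two lemmas.
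The first one, which is the weighted estimate, is proved in Section~\ref{secweight}, and the second
one in Section~\ref{secsmall}.

\medskip
{\bf Notation:} The letter~$C$ denotes absolute constants. Vectors and matrices carry their Euclidean
norm, $e_3=(0,0,1)$, and $\nabla$ is always the full gradient. We write $\|g\|$ for the norm
in~$L^2(\R^3)$, and
$$
(f|g)_h=\int_{\R^2}f\cdot g\,dx_h,\qquad |g|_h^2=(g|g)_h,
$$
which are functions of~$x_3$. The subscripts $T$, $v$ and~$h$ in mixed spaces, such
as~$L^4_TL^\infty_vL^4_h$, refer to $t\in[0,T]$, $x_3\in\R$ and~$x_h\in\R^2$.

We shall use the inequalities of Agmon and Ladyzhenskaya,
\begin{gather}
\|g\|^2_{L^\infty_vL^2_h}\leq\|g\|\,\|\partial_3g\|,\label{agmon}\\
\|g\|_{L^4_h}^2\leq|g|_h|\nabla g|_h.\label{lady}
\end{gather}
Both come from the bound $|g|^2\leq\int_\R|g||\partial_jg|\,dx_j$. For~\eqref{agmon}, take $j=3$ and
integrate in~$x_h$. For~\eqref{lady}, multiply the bounds for $j=1$ and $j=2$ and integrate in~$x_h$.

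\section{Proof of the theorem}\label{secproof}

Let $u_0\neq0$ satisfy~\eqref{small}, and let $u$ be the solution given by Theorem~\ref{local}.
The vector field $a=\partial_3u$ is divergence free and solves
\begin{equation}\label{eqa}
\partial_ta+u\cdot\nabla a-\Delta a+\nabla\partial_3p=-a\cdot\nabla u.
\end{equation}
Both sides of~\eqref{small} are scaling invariant, and $\partial_3u_0\neq0$ since $u_0\in L^2$. So we
may assume that~$\|a(0)\|=1$. We set
$$
K=\|u_0\|,\qquad M=2e^{K/4}\geq\max(2,K),\qquad
E(t)=\|a(t)\|^2+\int_0^t\|\nabla a(t')\|^2\,dt'.
$$
Let us consider a time $T\in(0,T^*)$ such that
\begin{equation}\label{boot}
E(t)\leq M^2\quad\hbox{for all } t\in[0,T].
\end{equation}
Together with~\eqref{energy}, this means that
\begin{equation}\label{basic}
\|g\|_{L^\infty_TL^2}\leq M\quad\hbox{and}\quad\|\nabla g\|_{L^2_TL^2}\leq M
\quad\hbox{for } g=u \hbox{ and for } g=a.
\end{equation}
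Applying~\eqref{agmon} to~$u$ and to~$\nabla u$, and then~\eqref{lady}, we find
\begin{equation}\label{sup}
\|u\|_{L^\infty_TL^\infty_vL^2_h}\leq M,\qquad
\|\nabla u\|_{L^2_TL^\infty_vL^2_h}\leq M,\qquad
\|u\|_{L^4_TL^\infty_vL^4_h}\leq M.
\end{equation}
The two following lemmas allow us to improve on~\eqref{boot}.

\begin{lemma}\label{lemweight}
If~\eqref{boot} holds, then for all $t\in[0,T]$,
$$
E(t)\leq e^{K/2}+16M^4e^{M^2/2}\|a\|_{L^4_TL^2}.
$$
\end{lemma}

\begin{lemma}\label{lemsmall}
If~\eqref{boot} holds, then
$\|a\|_{L^4_TL^2}\leq e^{CM^4}\|\partial_3u_0\|_{\dot H^{-\frac12}}$.
\end{lemma}

\noindent{\bf Conclusion of the proof of Theorem~\ref{main}.}
Since $M^4=16e^K$, the lemmas provide an absolute constant~$C_0$ such that~\eqref{boot} implies
$$
E(t)\leq e^{K/2}+\exp(C_0e^K)\|\partial_3u_0\|_{\dot H^{-\frac12}}
\quad\hbox{for all } t\in[0,T].
$$
With this~$C_0$ in~\eqref{small}, the right-hand side is at most $e^{K/2}+1\leq M^2/2$. The
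function~$E$ is continuous and $E(0)=1$, so it cannot reach the value~$M^2$ on~$[0,T^*)$.
Hence~\eqref{boot} and~\eqref{sup} hold for every~$T<T^*$.

It remains to bound the other derivatives. The~$\dot H^1$ energy estimate and~\eqref{lady} give
\begin{align*}
\frac12\frac d{dt}\|\nabla u\|^2+\|\nabla^2u\|^2
&=-\sum_{j=1}^3\int_{\R^3}(\partial_ju\cdot\nabla u)\cdot\partial_ju\,dx\\
&\leq\int_\R|\nabla u|_h\|\nabla u\|_{L^4_h}^2\,dx_3
\leq\|\nabla u\|_{L^\infty_vL^2_h}\|\nabla u\|\,\|\nabla^2u\|.
\end{align*}
By Young's inequality, Gronwall's lemma and~\eqref{sup}, we obtain for all $t<T^*$
$$
\|\nabla u(t)\|^2+\int_0^t\|\nabla^2u(t')\|^2\,dt'\leq e^{M^2}\|\nabla u_0\|^2.
$$
Theorem~\ref{local} now shows that $T^*=\infty$, and Theorem~\ref{main} is proved. \hfill$\Box$

\section{The weighted energy estimate}\label{secweight}

This section contains the proof of Lemma~\ref{lemweight}. We first compute the time derivative of the
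weighted energy, and then estimate the terms which couple the planes. They involve the vector fields
$$
J_0=a-\frac12u^3u-p\,e_3\qquad\hbox{and}\qquad
J_1=\partial_3a-\frac12u^3a-\partial_3p\;e_3.
$$
For $t>0$, the functions $u$, $\partial_tu$ and~$p$ are in all the spaces~$H^m$, which justifies the
integrations by parts below.

\begin{lemma}\label{lemdiff}
Let $\Phi(t,x_3)=\exp\bigl(\frac12|u|_h^2\bigr)$. For $0<t<T^*$ we have
$$
\frac d{dt}\int_\R\Phi|a|_h^2\,dx_3+\int_\R\Phi|\nabla a|_h^2\,dx_3
\leq\int_\R\Phi|a|_h^2\,\rho\,dx_3,
$$
where $\rho=|a|_h|J_0|_h+|u|_h\bigl(|\partial_3J_0|_h+2|J_1|_h\bigr)$.
\end{lemma}

\begin{proof}
If $g$ is divergence free and $\partial_tg+u\cdot\nabla g-\Delta g+\nabla q=f$, then
$$
\frac12\partial_t|g|^2+|\nabla g|^2
=f\cdot g+\dive\Bigl(\frac12\nabla|g|^2-\frac12|g|^2u-qg\Bigr).
$$
After integration in~$x_h$, only the vertical part of the divergence remains. For~$(NS)$ and
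for~\eqref{eqa}, this gives
\begin{align}
\frac12\partial_t|u|_h^2+|\nabla u|_h^2&=\partial_3(u|J_0)_h,\label{planeu}\\
\frac12\partial_t|a|_h^2+|\nabla a|_h^2&=\partial_3(a|J_1)_h-(a\cdot\nabla u|a)_h.\label{planea}
\end{align}
By~\eqref{lady},
$$
2|(a\cdot\nabla u|a)_h|\leq2|\nabla u|_h|a|_h|\nabla a|_h
\leq|\nabla u|_h^2|a|_h^2+|\nabla a|_h^2.
$$
So~\eqref{planeu} and~\eqref{planea} yield
\begin{align*}
\partial_t\Phi&=-\Phi|\nabla u|_h^2+\Phi\,\partial_3(u|J_0)_h,\\
\partial_t|a|_h^2+|\nabla a|_h^2&\leq|\nabla u|_h^2|a|_h^2+2\partial_3(a|J_1)_h.
\end{align*}
We multiply the first line by~$|a|_h^2$, the second by~$\Phi$, and add. The two terms
containing~$|\nabla u|_h^2$ cancel, which is the key point of the proof, and we are left with
$$
\partial_t\bigl(\Phi|a|_h^2\bigr)+\Phi|\nabla a|_h^2
\leq\Phi|a|_h^2\,\partial_3(u|J_0)_h+2\Phi\,\partial_3(a|J_1)_h.
$$
Let us integrate in~$x_3$. Since $\partial_3\Phi=\Phi\,(u|a)_h$, the integral of the right-hand side is
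$$
\int_\R\Phi\Bigl(|a|_h^2\bigl((a|J_0)_h+(u|\partial_3J_0)_h\bigr)-2(u|a)_h(a|J_1)_h\Bigr)dx_3,
$$
and the lemma follows from the Cauchy-Schwarz inequality in~$x_h$.
\end{proof}

\begin{lemma}\label{lemflux}
If~\eqref{boot} holds, then $\|\rho\|_{L^2_TL^2_v}\leq16M^3$.
\end{lemma}

\begin{proof}
Let $g$ be $u$ or~$a$. By~\eqref{lady} we have $\|g\|^2_{L^2_vL^4_h}\leq\|g\|\,\|\nabla g\|$,
so~\eqref{basic} and~\eqref{sup} give
$$
\|u\otimes g\|_{L^2_TL^2}\leq\|u\|_{L^4_TL^\infty_vL^4_h}\|g\|_{L^4_TL^2_vL^4_h}\leq M^2.
$$
By~\eqref{pressure} and Plancherel's formula, $\|p\|\leq\|u\otimes u\|$ and
$\|\partial_3p\|\leq2\|u\otimes a\|$. Moreover $a$ and~$\partial_3a$ have norm at most~$M$
in~$L^2_TL^2$, by~\eqref{basic}. Therefore $J_0$, $J_1$ and $\partial_3J_0=J_1-\frac12a^3u$ all have
norm at most $M+3M^2\leq4M^2$ in~$L^2_TL^2$. By~\eqref{agmon}, the same bound holds for~$J_0$
in~$L^2_TL^\infty_vL^2_h$. Finally
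\begin{align*}
\|\rho\|_{L^2_TL^2_v}&\leq\|a\|_{L^\infty_TL^2}\|J_0\|_{L^2_TL^\infty_vL^2_h}
+\|u\|_{L^\infty_TL^\infty_vL^2_h}\bigl(\|\partial_3J_0\|_{L^2_TL^2}+2\|J_1\|_{L^2_TL^2}\bigr)\\
&\leq4M^3+12M^3.\qedhere
\end{align*}
\end{proof}

\noindent{\bf Proof of Lemma~\ref{lemweight}.}
By~\eqref{agmon} and the continuity of~$u$ in~$H^1$, the function $t\mapsto\int\Phi|a|_h^2dx_3$ is
continuous on~$[0,T]$. Its initial value is at most~$e^{K/2}$, because
$|u_0|_h^2\leq\|u_0\|\,\|a(0)\|=K$. By~\eqref{sup} we have $1\leq\Phi\leq e^{M^2/2}$ on~$[0,T]$.
Integrating in time the inequality of Lemma~\ref{lemdiff}, we get
$$
E(t)\leq e^{K/2}+e^{M^2/2}\,\|\rho\|_{L^2_TL^2_v}
\Bigl(\int_0^T\!\!\int_\R|a|_h^4\,dx_3\,dt'\Bigr)^{\frac12}.
$$
Now~\eqref{agmon} and~\eqref{basic} imply
$$
\int_0^T\!\!\int_\R|a|_h^4\,dx_3\,dt'\leq\int_0^T\|a\|^3\|\partial_3a\|\,dt'
\leq M^2\|a\|_{L^4_TL^2}^2,
$$
and Lemma~\ref{lemflux} concludes the proof. \hfill$\Box$

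\section{The smallness of the vertical derivative}\label{secsmall}

We finally prove Lemma~\ref{lemsmall}, by an energy estimate in~$\dot H^{-\frac12}$
on~\eqref{eqa}. Let
$$
A(t)=\|a(t)\|_{\dot H^{-\frac12}}\quad\hbox{and}\quad B(t)=\|a(t)\|_{\dot H^{\frac12}},
\quad\hbox{so that}\quad\|a\|^2\leq AB.
$$
The function~$A$ is continuous on~$[0,T]$, since $u$ is continuous in~$H^1$. The vector field
$b=|D|^{-1}\partial_3u$ is divergence free and as regular as~$u$, because the symbol~$\xi_3/|\xi|$ is
bounded. Taking the~$L^2$ scalar product of~\eqref{eqa} with~$b$, we find
$$
\frac12\frac d{dt}A^2+B^2=\sum_{1\leq j,k\leq3}\int_{\R^3}(u^ja^k+a^ju^k)\,\partial_jb^k\,dx
\leq2\|u\|_{L^\infty_vL^4_h}\|a\|\,\|\nabla b\|_{L^2_vL^4_h}.
$$
The Sobolev embedding $\dot H^{\frac12}(\R^2)\subset L^4(\R^2)$ and the inequality
$|\xi_h|\leq|\xi|$ give
$$
\|\nabla b\|_{L^2_vL^4_h}\leq C\|\nabla b\|_{\dot H^{\frac12}}=CB.
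$$
By Young's inequality, it follows that
$$
\frac12\frac d{dt}A^2+B^2\leq C\|u\|_{L^\infty_vL^4_h}A^{\frac12}B^{\frac32}
\leq\frac12B^2+C\|u\|^4_{L^\infty_vL^4_h}A^2.
$$
Gronwall's lemma and~\eqref{sup} yield $A(t)^2+\int_0^tB^2\,dt'\leq e^{CM^4}A(0)^2$ on~$[0,T]$. Hence
$$
\|a\|_{L^4_TL^2}^4\leq\sup_{[0,T]}A^2\int_0^TB^2\,dt\leq e^{2CM^4}A(0)^4,
$$
which is Lemma~\ref{lemsmall}. \hfill$\Box$

\end{document}
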